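# Homotopy groups of Maurer–Cartan spaces over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berglund proved that, in characteristic zero, the homotopy groups of Getzler's ∞-groupoid of an $L_\infty$-algebra are its twisted homology groups. We extend the ∞-groupoid and the theorem to $L_\infty$-algebras over $\mathbb Z$ whose $k$-fold brackets can be divided by the Minkowski number $M_{k-1}$. This covers all algebras of nilpotency class $<p$ in characteristic $p$. For odd $p$ it also covers $pV$, where $V$ is any torsion-free $p$-adically complete $L_\infty$-algebra. The power of $p$ in $M_{k-1}$ is optimal for $k\le p(p-1)$, and its exponent is always within a factor $p/(p-1)$ of optimal. We also obtain integral models for mapping spaces.

## 1. Introduction

We use the shifted convention. An $L_\infty$-algebra is a chain complex $(V,d=\ell_1)$ with graded symmetric brackets $\ell_k$ of degree $-1$. Thus $V=\mathfrak g[1]$ in the notation of [Be]. For $\tau\in V_0$ put
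$$\mathcal F(\tau)=\sum_{k\ge1}\frac{\ell_k(\tau^k)}{k!},\qquad \ell_k^\tau=\sum_{j\ge0}\frac{\ell_{k+j}(\tau^j,-)}{j!},\qquad d_\tau=\ell_1^\tau .$$
The element $\tau$ is *Maurer–Cartan* if $\mathcal F(\tau)=0$.

### Known results

In characteristic zero, Getzler [Ge] associates a Kan complex $\gamma^G(V)$ to a nilpotent $V$. Berglund [Be, Theorems 1.1 and 5.5] proved, for nilpotent and for complete $V$, that
$$H_n(V,d_\tau)\cong\pi_n(\gamma^G(V),\tau)\qquad(n\ge1),$$
with the Baker–Campbell–Hausdorff (BCH) product on $H_1$. He deduced a formula for the homotopy groups of rational mapping spaces. The theory was developed further in [Ba, BFMT, RV, Ro1], always in characteristic zero.

The analogues in positive characteristic concern other algebraic structures.

- Milham–Rogers [MR] compute the homotopy groups for $A_\infty$-algebras, and Verstraete [Ve] does so for brace algebras.
- De Kleijn–Wierstra [KW] construct Kan complexes over any ring from Hopf cooperads with free symmetric group actions.
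- Roca i Lucio [Ro2] integrates partition $L_\infty$-algebras. There the homotopy groups are described by nonlinear equations, rather than as homology.

For ordinary Lie rings, Lazard integrated those of class $<p$ [La1] and suitable $p$-adic ones [La2]. Tame homotopy theory [Dw] and the related mapping space models [AD] use dg Lie algebras over subrings of $\mathbb Q$, but invert more primes as the dimension grows.

Getzler's equations have the same dependence on dimension. Their quadratic term on $\Delta^n$ contains the coefficient $\int t_0\,n!\,dt_1\cdots dt_n=1/(n+1)$. So every prime occurs in a denominator, even for algebras of class two.

### New results

The Minkowski numbers are
$$M_n=\prod_p p^{\sum_{i\ge0}\lfloor n/(p^i(p-1))\rfloor},\qquad M_0,M_1,M_2,\ldots=1,2,24,48,5760,\ldots$$
With $u=\lfloor n/(p-1)\rfloor$, Legendre's formula gives
$$M_aM_b\mid M_{a+b},\qquad (n+1)!\mid M_n,\qquad v_p(M_n)=v_p((pu)!)\le\frac{pu}{p-1}. \tag{1}$$

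Let $\mathcal L$ be the dg operad of $L_\infty$-algebras over $\mathbb Z$, with differential $\delta$. The group $\mathcal L(k)$ is free on the rooted trees with $k$ numbered leaves and at least two inputs at each vertex. These trees are the iterated brackets. By (1), the groups $M_{k-1}^{-1}\mathcal L(k)$ form a dg suboperad $\mathcal P\subset\mathcal L\otimes\mathbb Q$.

**Definition.** A *divided $L_\infty$-algebra* is a dg $\mathcal P$-algebra $V$ over $\mathbb Z$ satisfying the following alternation rule: $(T/M_{k-1})(v_1,\dots,v_k)=0$ whenever the tree $T$, labelled by the $v_i$, has a symmetry acting by the sign $-1$. The rule is automatic if $V$ has no 2-torsion.

The algebra is *nilpotent* if $\mathcal P(k)$ acts by zero for large $k$. It is *complete* if $V=\varprojlim V/F^r$ for a descending sequence of dg ideals with nilpotent quotients. *Doubly divided* algebras are defined in the same way with $M_{k-1}^2$. Morphisms are strict and continuous.

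Over $\mathbb Q$, these are just the nilpotent and complete $L_\infty$-algebras of [Be].

**Theorem A.** *There is a functor $\gamma$ from complete divided $L_\infty$-algebras to Kan complexes with the following properties.*

1. *The vertices of $\gamma(V)$ are the Maurer–Cartan elements. Surjections go to Kan fibrations.*
2. *For every vertex $\tau$ and every $n\ge1$ there is a natural group isomorphism*
$$B\colon H_n(V,d_\tau)\longrightarrow\pi_n(\gamma(V),\tau).$$
*The product on $H_1$ is the BCH series of $[x,y]=\ell_2^\tau(x,y)$.*
3. *Over a field of characteristic zero, $\gamma$ is naturally isomorphic to $\gamma^G$, and $B$ is Berglund's map.*

**Theorem B.** *Let $V$ be complete and doubly divided, and let $X$ be any simplicial set. The normalized cochains $C(X;V)$ form a complete divided $L_\infty$-algebra, whose Maurer–Cartan elements are the maps $f\colon X\to\gamma(V)$. There is a natural zigzag of weak equivalences*
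$$\operatorname{Map}(X,\gamma V)\simeq\gamma(C(X;V)).$$
*In particular, $\pi_n(\operatorname{Map}(X,\gamma V),f)\cong H_n(C(X;V),d_f)$ for $n\ge1$.*

**Corollary C.**

(a) *Both theorems apply to every $L_\infty$-algebra over $\mathbb Z_{(p)}$ of class $<p$, that is, one in which all iterated brackets with at least $p$ inputs vanish. This includes algebras over $\mathbb Z/p^r$ and over fields of characteristic $p$.*

(b) *Let $V$ be any $L_\infty$-algebra over $\mathbb Z_p$ that is $p$-adically complete in each degree. Let $V(\lambda)$ be $V$ with brackets $\lambda^{k-1}\ell_k$; for torsion-free $V$ this is the subalgebra $\lambda V$. Theorem A applies to $V(p)$ for odd $p$, and to $V(8)$ for $p=2$. Theorem B applies to $V(p)$ for $p\ge5$, to $V(9)$ for $p=3$, and to $V(32)$ for $p=2$.*

**Proposition D.** *Let $\nu_0=1,\nu_1,\dots$ be positive integers with $\nu_a\nu_b\mid\nu_{a+b}$. If parts 2 and 3 of Theorem A hold at $\tau=0$ with $\nu$ in place of $M$, then $v_p(\nu_n)\ge\lfloor n/(p-1)\rfloor$ for all $p$ and $n$. These parts also cannot hold for all Lie algebras of class $p$ over $\mathbb Z_{(p)}$.*

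By (1), $M_n$ attains this lower bound for $n<p(p-1)$ and exceeds it by a factor of at most $p/(p-1)$ in general. I do not know whether the lower bound can be attained for all $n$. The functor $\gamma$ depends on one universal choice, and I do not claim that it is unique over $\mathbb Z$.

The main step is Theorem 3.3, which bounds denominators independently of the dimension of the simplex. Its proof uses Chen's method of formal power series connections [Ch] and the divided power forms of Grothendieck, Cartan and Miller [Ca, Mi]. Corepresenting $\gamma$ by a cosimplicial free algebra, and the horn-filling argument, follow [BFMT, RV].

## 2. Free algebras and twisting

Let $W$ be a graded free abelian group of finite rank. Let $L_k(W)$ be $\mathcal L(k)\otimes_{\Sigma_k}W^{\otimes k}$ modulo torsion. The torsion is spanned by the labelled trees with a sign-reversing symmetry. Put
$$\widehat L(W)=\prod_{k\ge1}M_{k-1}^{-1}L_k(W),$$
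and call $k$ the *weight*.

If $V$ is complete and divided, every degree zero map $x\colon W\to V$ extends uniquely to a continuous map $\hat x\colon\widehat L(W)\to V$ that preserves the operations. Since $\widehat L(W)$ is torsion-free, we obtain a **transfer principle**: an identity between divided operations that holds universally over $\mathbb Q$ holds in $V$. The same is true for doubly divided algebras.

A *predifferential* is a continuous map $d$ of degree $-1$ satisfying
$$d\,\theta(y_1,\dots,y_k)=(\delta\theta)(y_1,\dots,y_k)+\sum_i\pm\theta(y_1,\dots,dy_i,\dots,y_k) \tag{2}$$
for all operations $\theta$. So all $L_\infty$ relations hold except possibly $d^2=0$. On $\widehat L(W)$, a predifferential is determined by its values on $W$, which are arbitrary. Its square is a derivation of all operations.

Let $a,b$ have degree zero, and let $\mathcal F^a$ be the curvature formed with the brackets $\ell_k^a$. Expanding, and inserting copies of $a$ into the relations, gives
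$$\mathcal F(a+b)=\mathcal F(a)+\mathcal F^a(b),\qquad d_a\mathcal F(a)=d^2a. \tag{3}$$
If $\mathcal F(a)=0$, then $d_a$ and the $\ell_k^a$ again satisfy (2).

When a tree is twisted, the terms with $j$ new leaves have denominators dividing $j!$. Since $j!M_{k-1}\mid M_{k+j-1}$, twisting preserves divided operations. By the transfer principle, twisting a complete divided algebra $V$ by a Maurer–Cartan element $\tau$ gives a complete divided algebra $V^\tau$.

## 3. Models of the simplices

Let $N_n$ be the normalized chain complex of $\Delta^n$, with basis $e_I$ for $\emptyset\ne I\subset[n]$. We call the $e_i$ *vertices*. The kernel $\widetilde N_n$ of the augmentation is a contractible complex. Write $\partial$ for the differential on $L_k(N_n)$ induced by $\delta$ and the simplicial boundary. *Natural* will mean compatible with all cosimplicial operators.

A natural map from the $m$-chains of $\Delta^\bullet$ to a cosimplicial group $F$ is the same as an element of $F^m$ killed by all codegeneracies. This is an exact functor of $F$. Hence $N$ is a bounded below complex of projective cosimplicial groups. This has two consequences.

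**(P)** Natural graded maps out of $N$ lift along surjections.

**(A)** If $U$ is a $\mathbb Q$-vector space, the complex of natural maps $N\to L_k(\widetilde N)\otimes U$, with differential $[\partial,-]$, is acyclic.

For (A), note that the target is a summand of the acyclic complex $\mathcal L(k)\otimes\widetilde N^{\otimes k}\otimes U$.

Let $R$ be one of $\mathbb Z$, $\mathbb Z_p$, $\widehat{\mathbb Z}=\prod_p\mathbb Z_p$, $\mathbb Q$. Put
$$\mathfrak L_n=\prod_k M_{k-1}^{-1}L_k(N_n)\otimes R.$$
For a vertex $a$, let $L_k^a\subset\mathfrak L_n$ be the $R$-span of the $k$-fold iterated brackets of elements of $\widetilde N_n$, formed with the twisted brackets $\ell_r^a$, $r\ge2$. Taking the weight $k$ part identifies $L_k^a$ with $L_k(\widetilde N_n)\otimes R$.

For another vertex $b$ we have $\ell_r^b=\sum_j\ell^a_{r+j}((b-a)^j,-)/j!$, and $b-a\in\widetilde N_n$. Thus $L_k^b\subset\prod_j\frac1{j!}L^a_{k+j}$. It follows that
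$$\Lambda_k=\prod_{j\ge0}M_j^{-1}L^a_{k+j}$$
is independent of $a$, and is therefore a cosimplicial submodule of $\mathfrak L$.

Put $K=\Lambda_1$, and let $K^{\ge k}$ consist of its elements of weight at least $k$. Taking the weight $k$ part, denoted by a bar, gives natural surjections
$$\Lambda_k\to L_k(\widetilde N)\otimes R,\qquad K^{\ge k}\to M_{k-1}^{-1}L_k(\widetilde N)\otimes R. \tag{4}$$

**Definition.** A *premodel over $R$* is a natural $R$-linear predifferential $d$ on $\mathfrak L$ such that, for all vertices $a$ and all $|I|\ge2$,
$$\mathcal F(a)=0,\qquad d_ae_I-\partial e_I\in K^{\ge2}. \tag{5}$$
It is a *model* if $d^2=0$.

The second condition in (5) will let us treat all base points at once. It suffices to check it for one vertex, because $(d_b-d_a)K\subset K^{\ge2}$. By (3),
$$d_a(b-a)=-\sum_{j\ge2}\ell_j^a((b-a)^j)/j!\in K^{\ge2}.$$
So every premodel satisfies $d_a\widetilde N\subset K$, and then $d_aK\subset K$ by (2).

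Premodels exist. Impose $\mathcal F(a)=0$ on vertices, and set $d_ae_I=\partial e_I$ when $a$ is the first vertex of $I$. This is natural, because a monotone map either kills $e_I$ or preserves its first vertex. The other premodels are obtained by adding, on generators, a natural map $\psi\colon N\to K^{\ge2}$ of degree $-1$. Such a map vanishes on vertices, since $K=0$ on $\Delta^0$.

A *gauge transformation* is an automorphism of $\mathfrak L$ given on generators by $g=1+\chi$, with $\chi\colon N\to K^{\ge2}$ natural of degree zero. It fixes the vertices, so it preserves the twisted brackets and $K$. Gauge transformations form a group.

**Lemma 3.1.** *Let $d$ be a premodel, and let $\psi$ and $\chi$ take values in $K^{\ge k}$, where $k\ge2$. Then $g^{-1}dg$ is a premodel. On generators, modulo weight $>k$,*
$$(d+\psi)^2\equiv d^2+[\partial,\bar\psi],\qquad g^{-1}dg\equiv d+[\partial,\bar\chi].$$

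*Proof.* The vertices remain Maurer–Cartan. The operator $(g^{-1}dg)_a=g^{-1}d_ag$ sends $e_I$ to an element of $K$ with weight one part $\partial e_I$. This proves (5). The congruences hold because $\psi$ and $\chi$ raise weight by at least $k-1$, and the weight-preserving part of $d$ is $\partial$. ∎

**Lemma 3.2.** *Any two models over $\mathbb Q$ are conjugate by a gauge transformation.*

*Proof.* If they agree below weight $k$, their difference in weight $k$ is a cycle by Lemma 3.1. It is a boundary $[\partial,\bar\chi]$ by (A). Lift $\bar\chi$ using (P) and (4), and conjugate. The successive gauge transformations converge weight by weight. ∎

**Theorem 3.3.** *There is a model over $\mathbb Z$.*

The proof occupies the next two sections.

## 4. Lattices of differential forms

Fix a prime $p$ and a power $Q$ of $p$. In this section $R=\mathbb Z_p$, and we consider only simplices of dimension $<Q$. Property (P) remains true, with the same proof.

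Let $(\Omega_n,d_\Omega)$ be the polynomial forms on $\Delta^n$ over $\mathbb Q_p$. Let $C^*=\operatorname{Hom}(N,R)$, and let $P$ denote integration of forms over faces. For a cosimplicial module $F$ and a simplicial module $A$, a *natural element* of $F\otimes A$ is a family $\omega_n\in F^n\otimes A_n$ such that $(f_*\otimes1)\omega_m=(1\otimes f^*)\omega_n$ for all $f\colon[m]\to[n]$.

**Lemma 4.1.** *There are simplicial subcomplexes $\mathcal A_k\subset\Omega$, $k\ge1$, of finitely generated free $R$-modules, with the following properties.*

(a) *We have $1\in\mathcal A_1$ and $\mathcal A_k\mathcal A_l\subset\mathcal A_{k+l}$. If $\alpha\in\mathcal A_k$ is homogeneous and $j\ge1$, then $\alpha^j/j!\in\mathcal A_{jk}$.*

(b) *We have $M_j^{-1}\mathcal A_k\subset\mathcal A_{k+j}$.*

(c) *Integration gives a map $P\colon\mathcal A_k\to M_{k-1}^{-1}C^*$. There are a natural chain map $i_k$ and a natural homotopy $h_k$ with $Pi_k=1$ and $1-i_kP=d_\Omega h_k+h_kd_\Omega$.*

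(d) *If $F\to F'$ is a surjection of cosimplicial $R$-modules, natural elements of $F'\otimes\mathcal A_k$ lift to natural elements of $F\otimes\mathcal A_k$.*

*Proof.* For $w\ge1$, let $D^w\subset\Omega$ be spanned over $R$ by the forms
$$\frac{t_0^{c_0}\cdots t_n^{c_n}}{c_0!\cdots c_n!}\,dt_{i_1}\cdots dt_{i_j},\qquad c_0+\cdots+c_n+j=w.$$
These are the divided power forms of [Ca, Mi]. They form a simplicial subcomplex. The usual rules for divided powers give $D^wD^{w'}\subset D^{w+w'}$, and $\alpha^j/j!\in D^{jw}$ for homogeneous $\alpha\in D^w$.

Change variables to $\sum t_i,t_1,\dots,t_n$. This gives
$$D^w_n=\bigoplus_{r=0}^w\frac1{(w-r)!}\,S^r,$$
where $S^r$ is the part of the divided power de Rham complex on $t_1,\dots,t_n$ of total degree $r$ in the $t_i$ and $dt_i$. That complex is a tensor product of one-variable complexes, in which $t^r/r!\mapsto t^{r-1}dt/(r-1)!$. So $S^r$ is acyclic for $r>0$, and the cohomology of $D_n^w$ consists of the constants $\frac1{w!}R$.

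By Dirichlet's formula, the integral of a spanning form over a face is $0$ or $\pm1/w!$. Hence $P\colon D^w\to\frac1{w!}C^*$ is a quasi-isomorphism on each simplex.

Next we show that, for $w\ge Q$, the dual of $D^w$ is a complex of projective cosimplicial modules. Let $E_n=\bigoplus_iRt_i$. The $j$-forms in $D^w$ are
$$\Gamma^{w-j}(E)\otimes{\textstyle\bigwedge^j}\big(E/R{\textstyle\sum} t_i\big),$$
where $\Gamma$ is the divided power functor. Consider this simplicial module in all dimensions for a moment. The normalized complex of $E$ is an isomorphism $R\to R$ in degrees $1$ and $0$, so $E$ is simplicially contractible. Functors preserve simplicial homotopies, so the displayed module is contractible for $j<w$. Its normalized complex is therefore a sum of complexes $R\xrightarrow{\cong}R$. By the Dold–Kan correspondence, its dual is a sum of modules of normalized $m$-chains of $\Delta^\bullet$. These are projective, also after restriction to dimensions $<Q$. In those dimensions only $j<Q\le w$ occurs, which proves the claim.

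A natural element of $F\otimes D^w$ is a natural map $(D^w)^\vee\to F$, so $D^w$ has the lifting property (d). The dual of $P$ is a quasi-isomorphism between bounded complexes of projectives. Hence $P$ has a natural homotopy inverse $i$. Natural maps $N\to N$ of degree one vanish, because $\Delta^m$ has no normalized $(m+1)$-chains. Therefore $Pi=1$.

It remains to choose the weights. Put $A^q=(Q!)^qD^{qQ}$ for $q\ge1$. Since $Q$ is a power of $p$,
$$v_p((qQ)!)=q\,v_p(Q!)+v_p(q!).$$
So the constants in $A^q$ are $\frac1{q!}R$. Consequently $A^qA^r\subset A^{q+r}$ and $\frac1{r!}A^q\subset A^{q+r}$. Divided $j$-th powers send $A^q$ to $A^{jq}$. Define
$$\mathcal A_k=A^{q(k)},\qquad q(k)=k+\Big\lfloor\frac{k-1}{p-1}\Big\rfloor .$$
Thus $q(k)$ is the $k$-th positive integer prime to $p$.

Part (a) follows from $q(1)=1$ and $q(k)+q(l)\le q(k+l)$. For (b), put $u=\lfloor j/(p-1)\rfloor$. By (1),
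$$M_j^{-1}\mathcal A_k=\tfrac1{(pu)!}A^{q(k)}\subset A^{q(k)+pu}=\mathcal A_{k+(p-1)u}\subset\mathcal A_{k+j}.$$
Finally $\lfloor q(k)/p\rfloor=\lfloor(k-1)/(p-1)\rfloor$, so $v_p(q(k)!)=v_p(M_{k-1})$. Parts (c) and (d) now follow from the statements for $D^w$. ∎

## 5. Proof of Theorem 3.3

**Proposition 5.1.** *There is a model over $\mathbb Z_p$ in dimensions $<Q$.*

*Proof.* We construct $d$ together with a Maurer–Cartan element of $\mathfrak L\widehat\otimes\Omega$, where the tensor product is completed by weight. Integration turns natural elements of $\mathfrak L\widehat\otimes\Omega$ into natural maps out of $N$. On each simplex take $a=e_0$, and put
$$\mathcal M=\prod_kL_k^a\otimes\mathcal A_k .$$

Let $\iota\in N\otimes\mathcal A_1$ be the image of $\mathrm{id}\in N\otimes C^*$ under $1\otimes i_1$. It is a natural cycle with $P\iota=\mathrm{id}$. The closed function $i_1(1)$ equals $1$, so $\iota-a\otimes1\in\widetilde N\otimes\mathcal A_1$.

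Call $(d,\omega)$ *admissible* if $d$ is a premodel and $\omega$ is a natural element of degree zero, with weight one part $\iota$, such that $\omega'=\omega-a\otimes1$ lies in $\mathcal M$.

*Step 1. For an admissible pair, $\mathcal F(\omega)\in\mathcal M$.* By (3) and (5),
$$\mathcal F(\omega)=(d_a+d_\Omega)\omega'+\sum_{r\ge2}\ell_r^a(\omega'^r)/r!.$$
Write $\omega'=\sum_\beta y_\beta\otimes\alpha_\beta$, with homogeneous $y_\beta\in L^a_{k_\beta}$ and $\alpha_\beta\in\mathcal A_{k_\beta}$. The last sum expands into terms
$$\pm\,\ell_r^a(y_{\beta_1}^{j_1},\dots,y_{\beta_m}^{j_m})\otimes\prod_i\frac{\alpha_{\beta_i}^{j_i}}{j_i!}.$$
These lie in $\mathcal M$ by Lemma 4.1(a). Next, (2) and $d_a\widetilde N\subset K$ give $d_aL_k^a\subset\Lambda_k$. Lemma 4.1(b) gives
$$\Lambda_k\otimes\mathcal A_k\subset\mathcal M. \tag{6}$$
Since $d_\Omega$ preserves $\mathcal M$, Step 1 follows.

*Step 2. Suppose $\mathcal F(\omega)$ has weight at least $k$. Then $d^2|_N$ has weight at least $k$, and their weight $k$ parts $\mathcal F_k$ and $\theta_k$ satisfy*
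$$(\partial+d_\Omega)\mathcal F_k=(\theta_k\otimes1)\iota. \tag{7}$$
The second identity in (3) reads
$$(d+d_\Omega)\mathcal F(\omega)+\sum_{j\ge1}\ell_{j+1}(\omega^j,\mathcal F(\omega))/j!=(d^2\otimes1)\omega.$$
Let $\theta_j$ be the lowest nonzero part of $d^2|_N$. Since $d^2$ is a derivation, the right side has weight $j$ part $(\theta_j\otimes1)\iota$. This is nonzero, because its integral is $\theta_j$. Hence $j\ge k$, and comparing weight $k$ parts gives (7).

*Step 3. Induction on the weight.* Start with any premodel and $\omega=\iota$. Then $\mathcal F(\omega)$ has weight at least $2$.

Suppose it has weight at least $k$. By Step 1, $\mathcal F_k$ is a natural element of $L_k(\widetilde N)\otimes\mathcal A_k$. By Lemma 4.1(c), its integral is a natural map
$$P\mathcal F_k\colon N\to M_{k-1}^{-1}L_k(\widetilde N)\otimes R.$$
Lift this to $\psi\colon N\to K^{\ge k}$, using (P) and (4), and replace $d$ by $d-\psi$. The pair is still admissible. The curvature still has weight at least $k$, and $\mathcal F_k$ changes by $-(\bar\psi\otimes1)\iota$. So now $P\mathcal F_k=0$.

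Integrating (7) gives $\theta_k=0$. Hence $\mathcal F_k$ is a cycle, again by (7). It lies in $L_k(\widetilde N)\otimes\mathcal A_k$ by Step 1, so
$$\mathcal F_k=(\partial+d_\Omega)(1\otimes h_k)\mathcal F_k.$$
By Lemma 4.1(d) and (4), the element $(1\otimes h_k)\mathcal F_k$ lifts to a natural element $\eta$ of $\Lambda_k\otimes\mathcal A_k$. By (6), the pair $(d,\omega-\eta)$ is admissible. Its curvature has weight at least $k+1$.

The corrections converge weight by weight. By Step 2, the limiting premodel has $d^2=0$. ∎

**Passing to all dimensions.** A model over $\mathbb Z_p$ in dimensions $<Q$ is determined by the elements $de_I$ of the compact groups $\mathfrak L_n$, and all its defining conditions are closed. So these models form a nonempty compact Hausdorff space. The inverse limit of these spaces over $Q=p,p^2,\dots$ is nonempty. This gives a model over $\mathbb Z_p$ in all dimensions. Each $L_k(N_n)$ is finitely generated, so the product of these models over all primes is a model $d$ over $\widehat{\mathbb Z}$.

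**Descending to $\mathbb Z$.** Suppose $d$ agrees below weight $k$ with a premodel $d'$ over $\mathbb Z$. For $k=2$, any premodel will do. Write $d=d'+\psi$. By Lemma 3.1, $[\partial,\bar\psi]$ is minus the weight $k$ part of $d'^2$, so it is defined over $\mathbb Z$. Thus $\bar\psi$ induces a cycle
$$N\to M_{k-1}^{-1}L_k(\widetilde N)\otimes(\widehat{\mathbb Z}/\mathbb Z).$$
The group $\widehat{\mathbb Z}/\mathbb Z$ is a $\mathbb Q$-vector space. By (A) and (P), we can write $\bar\psi=\bar\psi'-[\partial,\bar\chi]$, with $\bar\psi'$ defined over $\mathbb Z$ and $\bar\chi$ over $\widehat{\mathbb Z}$.

Lift both maps along (4). Conjugate $d$ by $1+\chi$, and replace $d'$ by $d'+\psi'$. The two now agree through weight $k$. The premodels $d'$ converge to a premodel over $\mathbb Z$ whose square vanishes in every weight. This proves Theorem 3.3. ∎

## 6. Proof of Theorem A

Fix a model over $\mathbb Z$, and define
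$$\gamma_n(V)=\operatorname{Hom}(\mathfrak L_n,V).$$
An $n$-simplex is thus a degree zero cochain $x\colon N_n\to V$ for which $E_x=d\hat x-\hat xd$ vanishes on generators. By (5), the vertices are the Maurer–Cartan elements.

### 6.1. The Kan condition

Let $V^{(k)}$ be spanned by the values of operations with at least $k$ inputs. Refine the filtration of $V$ by inserting the ideals $F^{r+1}+(F^r\cap V^{(k)})$ between $F^r$ and $F^{r+1}$. Finitely many are needed for each $r$. We obtain a complete filtration $V=G^1\supset G^2\supset\cdots$ with the following property: an operation with at least two inputs, one of them in $G^j$, takes values in $G^{j+1}$.

For any cochain $x$, the map $E_x$ is a derivation along $\hat x$, and $dE_x+E_xd=0$. So on generators we have:

**(E1)** If $E_x$ takes values in $G^j$, then $dE_x+E_x\partial\equiv0\pmod{G^{j+1}}$.

**(E2)** If $y$ takes values in $G^j$, then $E_{x+y}\equiv E_x+dy-y\partial\pmod{G^{j+1}}$.

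Take a horn with missing face $J$, and choose $x(e_{[n]})\in V_n$ arbitrarily. By (E2), changing $x(e_J)$ by $z\in G^j$ changes $E_x(e_{[n]})$ by $\pm z$ modulo $G^{j+1}$. So exactly one value of $x(e_J)$ makes $E_x(e_{[n]})$ vanish.

Now $E_x$ vanishes on all generators except possibly $e_J$. If $E_x(e_J)\in G^j$, then (E1) applied to $e_{[n]}$ gives $E_x(e_J)\in G^{j+1}$. Hence $E_x=0$.

The fillers of the horn are therefore in natural bijection with $V_n$. So $\gamma(V)$ is a Kan complex, and surjections induce Kan fibrations. This proves part 1.

### 6.2. The groups $\pi_n$ for $n\ge2$

Suppose every vertex of a cochain $x$ has value $\tau$. By (5), the equation $E_x(e_I)=0$ for $|I|\ge2$ becomes
$$d_\tau x(e_I)=x(\partial e_I)+\Phi_I(x). \tag{8}$$
Here $\Phi_I(x)$ is a universal series of divided operations of $V^\tau$, each with at least two inputs. Differences of vertices map to zero, so the inputs are values of $x$ on faces of positive dimension.

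A tree with $k$ leaves has at most $k-1$ vertices. On inputs of degree at least $n\ge1$, a tree with $k\ge2$ leaves therefore has degree at least
$$kn-(k-1)\ge2n-1. \tag{9}$$

Call an $n$-simplex *spherical* if its boundary is constant at $\tau$. It is determined by its top value $\alpha\in V_n$. Equation (8) has degree $n-1$, so by (9) it says exactly that $d_\tau\alpha=0$. Spherical $n$-simplices are thus the same as $n$-cycles. Let $B$ send a cycle to the class of its simplex.

Let $n\ge2$, and consider an $(n+1)$-simplex with spherical faces $\alpha_0,\dots,\alpha_{n+1}$ and top value $\beta$. Since $2n-1>n$, equation (8) is
$$d_\tau\beta=\sum_i(-1)^i\alpha_i.$$
So two spherical simplices are homotopic exactly when they are homologous, and the product in $\pi_n$ is addition. This proves part 2 for $n\ge2$.

We will also use the following fact.

**(S)** Over $\mathbb Q$, the isomorphism of simplicial sets induced by a gauge transformation preserves the top value of every spherical simplex.

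Indeed, it changes $\alpha$ by twisted trees of degree $n$ with at least two inputs, all equal to $\alpha$. For $n\ge2$ there are none, by (9). For $n=1$ they vanish, because $\alpha$ is odd and the brackets are graded symmetric.

### 6.3. The fundamental group

Let $W$ be concentrated in degree one, with zero differential. The degree one part of $\widehat L(W)$ is spanned by binary trees, and its boundaries are the Jacobi relations. Thus
$$H_1(\widehat L(W))=\prod_kM_{k-1}^{-1}\operatorname{Lie}_k(W),$$
where $\operatorname{Lie}(W)$ is the free Lie ring. By Witt's theorem this group is torsion-free. Call its elements *divided Lie series*.

Such a series can be evaluated on $1$-cycles of $V^\tau$, with value in $H=H_1(V,d_\tau)$. The value depends only on the homology classes of the inputs. To see this, note that a binary tree with one input $d_\tau\beta$, and cycles elsewhere, is up to sign the boundary of the same tree with input $\beta$. The resulting series of primitives converges. Evaluation on $H$ is compatible with substitution of series.

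Let $y_0,y_1,y_2$ be cycles on the edges $12$, $02$, $01$ of a triangle. In (8), no nonlinear term can involve the top value, for degree reasons. So the triangle has a filler exactly when
$$y_0-y_1+y_2+\phi(y_0,y_1,y_2)=0\quad\text{in }H, \tag{10}$$
where $\phi$ is a universal divided Lie series of weight at least two.

The substitution that fixes $y_0,y_2$ and replaces $y_1$ by the left side of (10) has linear part invertible over $\mathbb Z$. It is therefore invertible among divided Lie series. Hence (10) is equivalent to $y_1=\Psi(y_0,y_2)$, for a universal divided Lie series $\Psi(x,y)=x+y+\cdots$.

A Lie series in one variable is linear, so $\Psi(0,y)=y$. It follows that $B\colon H\to\pi_1$ is well defined and bijective. With the usual convention $[y_0][y_2]=[y_1]$, it carries $\Psi$ to the product.

It remains to show that $\Psi$ is the BCH series. By torsion-freeness, it suffices to check this on finite-dimensional nilpotent real Lie algebras $\mathfrak h$, placed in degree one. By (S), we may first conjugate the model over $\mathbb Q$.

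Let $\mathrm{AW}$ be the Alexander–Whitney coproduct of $N$. The weight two part of $d$ and the map $-\frac12\ell_2\circ\mathrm{AW}$ are natural cycles that agree on vertices. By (5), their difference takes values in $L_2(\widetilde N)\otimes\mathbb Q$. By (A) and Lemma 3.1, we may assume they are equal. Then $\phi=-\frac12\ell_2(y_2,y_0)+\cdots$, and so
$$\Psi(x,y)=x+y+\tfrac12[x,y]+\cdots.$$

Thus $(\mathfrak h,\Psi)=\pi_1(\gamma\mathfrak h)$ is a Lie group with Lie algebra $\mathfrak h$. Since $\Psi(sx,tx)=(s+t)x$, its exponential map is the identity. By the classical BCH theorem, $\Psi$ is the BCH series. This completes part 2.

If $V$ is concentrated in degree one, only edges carry values and only triangles impose equations. Then $\gamma(V)$ is the nerve of the BCH group, as in Lazard's constructions.

### 6.4. Comparison with Getzler's functor

Work over $\mathbb Q$. Let $(i,P,s)$ be Dupont's contraction of polynomial forms onto cochains. It satisfies $Pi=1$, $1-iP=d_\Omega s+sd_\Omega$, and $si=0$, $Ps=0$, $s^2=0$. Put $\iota=(1\otimes i)(\mathrm{id})$, and define $\omega\in\mathfrak L\widehat\otimes\Omega$ recursively by
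$$\omega=\iota-s\sum_{k\ge2}\ell_k(\omega^k)/k!.$$
The equation $P\mathcal F(\omega)=0$ determines a natural predifferential $d^G$.

We use the following known result: $(d^G)^2=0$, and $\varphi\mapsto(\varphi\otimes1)\omega$ is an isomorphism
$$\operatorname{Hom}((\mathfrak L,d^G),V)\cong\gamma^G(V).$$
This is the corepresentability theorem of [RV]; equivalently, it is the formal Kuranishi theorem of [Ba, §§1.2, 2.1]. It passes from nilpotent to complete algebras by inverse limits.

We check that $d^G$ satisfies (5). The vertices are Maurer–Cartan, by the case of $\Delta^0$. Write $\omega=a\otimes1+\omega'$. Then $\sum_{k\ge2}\ell_k(\omega^k)/k!$ is the sum of a constant form, the term $(d^G_a-d^G)\omega'$, and $\sum_{k\ge2}\ell_k^a(\omega'^k)/k!$. The operator $s$ kills the first two, because $s1=0$ and $s\omega'=0$. Hence
$$\omega'=(\iota-a\otimes1)-s\sum_{k\ge2}\ell_k^a(\omega'^k)/k!. \tag{11}$$
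By induction on weight, $\omega'\in K\widehat\otimes\Omega$. The equation $P\mathcal F^a(\omega')=0$ now gives $d^G_ae_I-\partial e_I\in K^{\ge2}$.

So $d^G$ is a model, and Lemma 3.2 gives $\gamma\cong\gamma^G$. By (S) and (11), the spherical simplex with top value $\alpha$ goes to
$$\tau\otimes1+\alpha\otimes n!\,dt_1\cdots dt_n,$$
up to the sign convention identifying $V$-valued cochains with elementary forms. This is Berglund's formula, and part 3 follows. ∎

## 7. Proof of Theorem B

First let $V$ be rational. Polarizing the power series $x\mapsto E_x|_{N_n}$, with Koszul signs, gives the usual convolution brackets on $C(\Delta^n;V)=\operatorname{Hom}(N_n,V)$. Their curvature is $E_x$, and their unary bracket is the ordinary cochain differential. The identity $dE_x+E_xd=0$ says that $d_x\mathcal F(x)=0$. It holds after extension of scalars to any graded commutative algebra, so it polarizes to the $L_\infty$ relations.

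Our model is defined over $\mathbb Z$. So each component of a $k$-fold iterated convolution bracket is a sum of operations from $M_{k-1}^{-1}\mathcal L(k)$, applied to components of the inputs. After a further division by $M_{k-1}$, these formulas still make sense in any doubly divided $V$.

By the transfer principle, they make $C(\Delta^\bullet;V)$ a simplicial complete divided algebra, with curvature $E_x$. Taking the limit over the simplices of $X$ gives the structure on $C(X;V)$, complete for the ideals $C(X;F^r)$. Its Maurer–Cartan elements are the maps $X\to\gamma(V)$.

**Lemma 7.1.** *Let $S'\subset S$ and $T'\subset T$ be inclusions of simplicial sets, one of which is a weak equivalence. Any compatible pair of maps*
$$T'\to\gamma(C(X\times S;V)),\qquad T\to\gamma(C(X\times S';V))$$
*comes from a map $T\to\gamma(C(X\times S;V))$.*

*Proof.* Extend the given data to a degree zero map $x\colon N_*(T)\otimes N_*(X\times S)\to V$. The error $E_x$, computed on each simplex of $T$, factors through
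$$Z=N_*(T,T')\otimes N_*(X\times S,X\times S').$$
This is a contractible complex of free abelian groups.

Form the filtration $G^j$ of §6.1 using the doubly divided operations. Then (E1) and (E2) apply to the filtration $C(X\times S;G^j)$. If $E_x$ takes values in $G^j$, it is a cycle of $\operatorname{Hom}(Z,G^j/G^{j+1})$ by (E1). So modulo $G^{j+1}$ it is the boundary of some $y\colon Z\to G^j$. By (E2), $E_{x-y}$ takes values in $G^{j+1}$. Iterate and pass to the limit. ∎

Consider the bisimplicial set $Y_{m,n}=\gamma_n(C(X\times\Delta^m;V))$. It has
$$Y_{\bullet,0}=\operatorname{Map}(X,\gamma V),\qquad Y_{0,\bullet}=\gamma(C(X;V)).$$
By Lemma 7.1, restriction to a vertex gives trivial Kan fibrations $Y_{m,\bullet}\to Y_{0,\bullet}$ and $Y_{\bullet,n}\to Y_{\bullet,0}$. The total degeneracy maps are sections of these, so they are weak equivalences. The diagonal of a levelwise weak equivalence is a weak equivalence. We obtain weak equivalences
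$$Y_{\bullet,0}\longrightarrow\operatorname{diag}Y\longleftarrow Y_{0,\bullet},$$
both the identity on vertices. Theorem A now gives the homotopy groups. ∎

## 8. Proofs of Corollary C and Proposition D

*Proof of Corollary C.* (a) For $k<p$, the number $M_{k-1}$ is prime to $p$. So the ordinary, divided and doubly divided operads coincide after localizing at $p$ and killing all arities $\ge p$. The alternation rule is automatic for odd $p$. For $p=2$ the algebra is abelian.

(b) Let $\theta\in\mathcal P(k)$ act as $\lambda^{k-1}\theta$. By (1),
$$v_p(\lambda^n/M_n)\ge n\Big(v_p(\lambda)-\frac p{(p-1)^2}\Big).$$
For the stated $\lambda$, this is positive for $n\ge1$ and tends to infinity. So the action is defined, and each quotient $V/p^rV$ is nilpotent. For $p=2$, every divided tree with at least two leaves acts as an even multiple of a tree, which gives the alternation rule. The doubly divided case is the same, with the condition $v_p(\lambda)>2p/(p-1)^2$. ∎

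*Proof of Proposition D.* Let $\mathfrak f=\bigoplus_{k\le p}\nu_{k-1}^{-1}\operatorname{Lie}_k(x,y)$, placed in degree one, with brackets of weight $>p$ set to zero. Naturality for $\mathfrak f\to\mathfrak f\otimes\mathbb Q$ forces $\mathfrak f$ to be closed under the BCH product.

The part of the free Lie ring of degree $p-1$ in $x$ and degree one in $y$ is generated by $(\operatorname{ad}x)^{p-1}y$. Its coefficient in the BCH series is $\pm B_{p-1}/(p-1)!$, where $B_{p-1}$ is a Bernoulli number. By the von Staudt–Clausen theorem, this coefficient has $p$-adic valuation $-1$. Hence $p\mid\nu_{p-1}$, and the condition $\nu_a\nu_b\mid\nu_{a+b}$ gives the bound.

The same coefficient shows that the free Lie algebra of class $p$ over $\mathbb Z_{(p)}$ is not a subgroup of its rationalization. This proves the last assertion. ∎
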